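\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\title{A least squares proof of Fejes T\'oth's zone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert {#1}\right\rvert}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\om}{\omega}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
  Jiang and Polyanskii proved that zones covering the unit sphere have total
  width at least $\pi$, and they determined when equality holds. We derive both
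  statements from one short computation at a point that minimizes a weighted
  sum of squared distances to the poles of the zones.
\end{abstract}

\section{Introduction}\label{intro}

Let $S^d \subset \R^{d+1}$ be the unit sphere, where $d \ge 1$, and write
$\angle(\x,\y) := \arccos\ip{\x}{\y}$ for the spherical distance. The
\emph{zone} of width $\om > 0$ with \emph{poles} $\pm\uu \in S^d$ is the set
\[
  \left\{\x \in S^d : \abs{\angle(\x,\uu) - \pi/2} \le \om/2\right\},
\]
and the line through its poles is its \emph{axis}. Zones play on the sphere the
role of planks, the regions between two parallel hyperplanes. Bang~\cite{Bang}
solved Tarski's plank problem by showing that the widths of planks covering a
convex body add up to at least the width of the body (see \cite{Verreault} for
a survey). In 1973, Fejes T\'oth~\cite{FT} proposed a counterpart on $S^2$.

\begin{quote}
  \textbf{Fejes T\'oth's zone conjecture.} Zones whose widths add up to less
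  than $\pi$ cannot cover the sphere.
\end{quote}

Jiang and Polyanskii~\cite{JP} confirmed this in every dimension and found all
the optimal coverings. Building on Bang~\cite{Bang} and on Goodman and
Goodman~\cite{GG}, they either produce an uncovered point or merge several
zones into one and start over. Their equality case requires a perturbation
lemma for three caps and further inductions. Merging is also the basis of
Polyanskii's stronger cap covering theorem~\cite{Polyanskii}.

A second route is due to Ortega-Moreno~\cite{OM} and was shortened by
Zhao~\cite{Zhao}: maximize a product of linear forms, and count the zeros of a
trigonometric polynomial. It treats zones of equal width. Glazyrin, Karasev and
Polyanskii~\cite{GKP} reached arbitrary widths by extending the argument to
inhomogeneous polynomials, enlarging the widths to rational numbers, and
slicing the zones into spherical segments of equal width. This approximation
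yields the inequality but not its equality case.

The purpose of this paper is to give a simpler proof of the full theorem.

\begin{theorem}[Jiang--Polyanskii]\label{main}
  If zones $P_1, \dots, P_n$ with widths $\om_1, \dots, \om_n$ and axes
  $\ell_1, \dots, \ell_n$ cover $S^d$, then $\om_1 + \dots + \om_n \ge \pi$.
  The sum equals $\pi$ exactly when the axes lie in one plane and can be
  numbered in clockwise order so that the angle from $\ell_i$ to $\ell_{i+1}$
  is $(\om_i + \om_{i+1})/2$ for every $i$, with indices taken modulo $n$.
\end{theorem}

Here the angles between consecutive lines are measured clockwise, so they add
up to $\pi$; for $n = 1$ the only angle is $\pi$.

The proof uses no induction, merging, counting of zeros or approximation.
Beyond the existence of a minimum, it needs only the strict convexity of
$\arccos^2$, and the equality case is read off from the computation that gives
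the inequality. We present it in Section~\ref{proof}. In
Section~\ref{corollaries} we draw two more conclusions from the same
computation, and Section~\ref{remarks} contains a few comments on its scope.

\section{Proof of Theorem~\ref{main}}\label{proof}

From Bang~\cite{Bang} we borrow the idea of making an extremal choice of signs
and then reversing one of them. The simplification comes from the quantity that
is optimized. There are two steps.
\begin{enumerate}[noitemsep]
  \item Choose a point and one pole of each zone so as to minimize the sum of
  squared distances from the point to the poles, weighted by the widths.
  \item If the point lies in a zone, move it away from the chosen pole by the
  width of that zone, and switch to the opposite pole. This lowers the sum
  unless the total width is at least $\pi$.
\end{enumerate}

The only preparation is a bound for the squared distance along a great circle.

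\begin{lemma}\label{parabola}
  Let $\x, \vv \in S^d$ be orthogonal, and set $\x_t := \x\cos t + \vv\sin t$.
  For every $\uu \in S^d$ there is $b \in \R$ such that
  \[
    \angle(\x_t,\uu)^2 \le \angle(\x,\uu)^2 + bt + t^2
    \quad\text{for all } t \in \R.
  \]
  If $\uu$ is not in the plane spanned by $\x$ and $\vv$, then the inequality
  is strict for $0 < t < \pi$.
\end{lemma}

\begin{proof}
  Let $r := \angle(\x,\uu)$. As $\cos^2 r + \ip{\vv}{\uu}^2 \le 1$, we can
  write $\ip{\vv}{\uu} = (2\lambda - 1)\sin r$ with $0 \le \lambda \le 1$, and
  then
  \[
    \ip{\x_t}{\uu} = \lambda\cos(r-t) + (1-\lambda)\cos(r+t).
  \]
  The function $f(s) := (\arccos s)^2$ is strictly convex on $[-1,1]$, because
  $f'(\cos\theta) = -2\theta/\sin\theta$ and $\theta/\sin\theta$ is strictly
  increasing on $(0,\pi)$. Also $f(\cos\theta) \le \theta^2$ for all real
  $\theta$. Hence
  \[
    \angle(\x_t,\uu)^2 = f(\ip{\x_t}{\uu})
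    \le \lambda(r-t)^2 + (1-\lambda)(r+t)^2
    = r^2 + 2(1-2\lambda)rt + t^2.
  \]
  If $\uu$ is outside the plane, then $\cos^2 r + \ip{\vv}{\uu}^2 < 1$, so
  $\sin r > 0$ and $0 < \lambda < 1$. For $0 < t < \pi$ we then have
  $\cos(r-t) \ne \cos(r+t)$, and strict convexity makes the inequality strict.
\end{proof}

\begin{remark}
  The lemma is classical. It is the hinge comparison between the sphere and the
  Euclidean plane, a special case of Toponogov's theorem.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
  Put $\om := \om_1 + \dots + \om_n$. By compactness, we can choose a point
  $\x \in S^d$ together with a pole $\uu_i$ of each $P_i$ so that
  \begin{equation}\label{energy}
    \sum_{i=1}^n \om_i\,\angle(\x,\uu_i)^2
  \end{equation}
  takes its smallest possible value $m$. Some zone contains $\x$, say $P_1$, so
  $r := \angle(\x,\uu_1)$ satisfies $\pi - 2r \le \om_1$.

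  Take a unit vector $\vv \perp \x$ with $\uu_1 = \x\cos r - \vv\sin r$. In the
  notation of Lemma~\ref{parabola}, we have $\uu_1 = \x_{-r}$ and
  $-\uu_1 = \x_{\pi-r}$, whence
  \[
    \angle(\x_t,\uu_1) \le \abs{r+t} \quad\text{and}\quad
    \angle(\x_t,-\uu_1) \le \abs{r+t-\pi}.
  \]
  Applying the lemma to $\uu_2, \dots, \uu_n$ and summing, we find $b \in \R$
  such that
  \begin{equation}\label{move}
    \om_1(r+t)^2 + \sum_{i=2}^n \om_i\,\angle(\x_t,\uu_i)^2
    \le m + bt + \om t^2 \quad\text{for all } t \in \R.
  \end{equation}
  By minimality, the left side is at least $m$ for every $t$, which forces
  $b = 0$. Now replace $\uu_1$ by $-\uu_1$. Minimality and \eqref{move} give
  \begin{equation}\label{flip}
    m \le \om_1(r+t-\pi)^2 + \sum_{i=2}^n \om_i\,\angle(\x_t,\uu_i)^2
    \le m + \om t^2 + \pi\om_1(\pi - 2r - 2t).
  \end{equation}
  At $t = \om_1$, since $\pi - 2r \le \om_1$, the right side is at most
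  $m + \om_1^2(\om - \pi)$. Therefore $\om \ge \pi$.

  Suppose that $\om = \pi$. Then \eqref{flip}, and hence \eqref{move}, holds
  with equality at $t = \om_1$. If $n \ge 2$, then $0 < \om_1 < \pi$, and the
  second part of Lemma~\ref{parabola} puts $\uu_2, \dots, \uu_n$ in the plane
  $\Pi$ spanned by $\x$ and $\vv$. So for any $n$, all the axes lie in $\Pi$.
  The lines through the origin in $\Pi$ form a circle of length $\pi$, in which
  those meeting $P_i$ form an arc of length $\om_i$ centered at the line
  perpendicular to $\ell_i$. These arcs cover the circle and have total length
  $\pi$, so they lie end to end. Number them clockwise. Then consecutive
  centers, and thus consecutive axes, are $(\om_i + \om_{i+1})/2$ apart.
  Conversely, if the axes are so arranged, adding the $n$ angles gives
  $\om = \pi$.
\end{proof}

\begin{remark}
  Zones arranged as in the equality case always cover $S^d$. Indeed, they cover
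  the circle $\Pi \cap S^d$. Any $\y \in S^d$ projects orthogonally to a point
  $s\z \in \Pi$ with $\z$ on this circle and $0 \le s \le 1$. Then
  $\abs{\ip{\y}{\uu_i}} \le \abs{\ip{\z}{\uu_i}}$ for all $i$, so a zone
  containing $\z$ also contains $\y$.
\end{remark}

\begin{remark}
  The line through $\x$ is what statisticians call a weighted Fr\'echet mean of
  the axes, regarded as points of projective space. On a circle, moving the
  mean and then measuring distances the other way around is the device by which
  Hotz and Huckemann~\cite{HH} show that the antipode of a Fr\'echet mean
  carries no atom and has at most the uniform density. For $d = 1$, inequality
  \eqref{flip} is essentially their computation. We are not aware of an earlier
  application of Fr\'echet means to coverings by zones.
\end{remark}

\section{Other corollaries}\label{corollaries}

The two statements below are corollaries of the proof. The first one locates an
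uncovered point whenever the total width is less than $\pi$, on taking the
weights proportional to the widths. In it, $\angle(\ell,\ell') \in [0,\pi/2]$
denotes the usual angle between two lines through the origin.

\begin{corollary}\label{mean}
  Let $\ell_1, \dots, \ell_n$ be lines through the origin of $\R^{d+1}$, and
  let $p_1, \dots, p_n > 0$ have sum $1$. Every line $\ell$ through the origin
  that minimizes $\sum_{i=1}^n p_i\,\angle(\ell,\ell_i)^2$ satisfies
  \[
    \angle(\ell,\ell_i) \le (1-p_i)\frac{\pi}{2} \quad\text{for all } i.
  \]
\end{corollary}

\begin{proof}
  It is enough to treat $i = 1$. Set $\om_j := \pi p_j$, take a unit vector
  $\x \in \ell$, and let $\uu_j \in \ell_j$ be a unit vector nearest to $\x$.
  This choice minimizes \eqref{energy}, which is all that was used to derive
  \eqref{flip}. With $\om = \pi$ and $t = \om_1$, inequality \eqref{flip} gives
  $0 \le \pi\om_1(\pi - 2r - \om_1)$, where $r = \angle(\ell,\ell_1)$.
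\end{proof}

A \emph{spherical segment} is what remains of $S^d$ after removing two open
caps, centered at antipodal poles, of radii $a, a' \ge 0$ with $a + a' < \pi$.
Its width is $\pi - a - a'$, and its axis is the line through the poles. The
inequality in the next statement was conjectured in \cite[Conjecture~2]{JP} and
first proved in \cite{GKP}.

\begin{corollary}\label{segments}
  If spherical segments $P_1, \dots, P_n$ cover $S^d$, then their widths add up
  to at least $\pi$. If the sum is exactly $\pi$, then their axes are coplanar.
\end{corollary}

\begin{proof}
  Let $\om_i$ be the width of $P_i$, and for either pole $\uu$ of $P_i$ let
  $a_i(\uu)$ be the radius of the cap removed around $\uu$. Choose $\x$ and
  poles $\uu_i$ to minimize
  \[
    \sum_{i=1}^n \om_i\left(\angle(\x,\uu_i)^2 - \pi a_i(\uu_i)\right),
  \]
  and let $m$ be the value of \eqref{energy} at this choice. Say $\x \in P_1$,
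  define $\om$, $r$ and $\vv$ as in the proof of Theorem~\ref{main}, and put
  $a := a_1(\uu_1)$ and $a' := a_1(-\uu_1)$. The new terms do not depend on
  $\x$, so \eqref{move} again holds with $b = 0$. Comparing with the choice
  $\x_t, -\uu_1, \uu_2, \dots, \uu_n$ now gives
  \[
    0 \le \om t^2 + \pi\om_1(\pi - 2r - 2t + a - a').
  \]
  Since $\x \in P_1$, we have $r \ge a$, and so $\pi - 2r + a - a' \le \om_1$.
  Taking $t = \om_1$ yields $0 \le \om_1^2(\om - \pi)$. If $\om = \pi$, then
  \eqref{move} is an equality at $t = \om_1$, and the axes are coplanar by
  Lemma~\ref{parabola} as before.
\end{proof}

\section{Concluding remarks}\label{remarks}

Two features of the sphere enter the argument. Its nonnegative curvature bounds
the cost of moving the point by $\om t^2$, and the distance $\pi$ between
opposite poles determines the gain from switching them. The strict positivity
of the curvature is what confines the axes of an optimal covering to a plane.

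On a Riemannian manifold, the cut locus of a Fr\'echet mean carries no mass;
see Le and Barden~\cite{LB} and Lytchak and Huckemann~\cite{LH}. For finitely
supported measures on real projective space, Corollary~\ref{mean} is a
quantitative form of this fact: an atom of mass $p$ lies at distance at least
$p\pi/2$ from the cut locus of every mean. Two perpendicular lines with masses
$p$ and $1-p$ show that the bound is sharp.

Finally, Fejes T\'oth~\cite{FT} also asked whether zones covering a convex
spherical domain can always be replaced by a single zone of the same total
width. The centrally symmetric case is deduced from Theorem~\ref{main}
in~\cite{JP}. The argument given here does not answer the general question,
since nothing keeps the minimizer of \eqref{energy} inside the domain.

\end{document}
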